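\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs,enumitem,float}
\usepackage[hidelinks]{hyperref}
\floatstyle{ruled}\newfloat{algorithm}{htbp}{loa}\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\gf}{\gamma_f}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\pw}{pw}

\title{Powers of Paths Determine the Constant-Round\\
Approximability of Dominating Set in Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

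\begin{document}
\maketitle

\begin{abstract}
For a proper minor-closed class $\Cc$, let $p(\Cc)$ be the largest $r$ such that $\Cc$ contains the $r$-th power of every path.
For every $\eps>0$, we give a deterministic constant-round LOCAL algorithm that approximates minimum dominating set on $\Cc$ within a factor of $2p(\Cc)+1+\eps$.
By the known lower bound for powers of paths, the infimum of the achievable ratios is therefore exactly $2p(\Cc)+1$, for every proper minor-closed class.
Earlier general guarantees had the edge density of $\Cc$ in place of $p(\Cc)$.
The density is never smaller than $p(\Cc)$ and is not bounded by any function of it.

For $K_t$-minor-free graphs the infimum is $2t-3$ for all $t\ge3$, whereas the previous upper bound was $\Theta(t\sqrt{\log t})$.
This answers a question of Amiri and Siebertz.
For $K_{s,t}$-minor-free graphs with $t\ge\max\{s,3\}$ it is $2s+1$; for $s=2$ this replaces the bound $\min\{t+2,50\}$ by~$5$.
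Excluding any graph of pathwidth $r\ge1$ gives infimum $2r-1$ or $2r+1$.
A single algorithm can achieve the new bound together with the earlier bounds against the fractional optimum.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set $D$ of vertices \emph{dominates} a graph $G$ if it meets every closed neighborhood, and $\gamma(G)$ denotes the smallest size of such a set.
We ask how well a minimum dominating set can be approximated by a deterministic algorithm that runs for a constant number of rounds in the LOCAL model~\cite{Linial92}.
No constant ratio is possible on general graphs~\cite{KMW16}, but every class with an excluded minor admits one~\cite{CHWW18}.
Each proper minor-closed class $\Cc$ thus has a finite invariant $\rho(\Cc)$, the infimum of the ratios that these algorithms achieve on~$\Cc$.

The best general upper bounds on $\rho(\Cc)$ are expressed through edge density.
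Let $a(\Cc)$ be the supremum of $|E(G)|/|V(G)|$ over the nonempty graphs in $\Cc$, and let $d^*(\Cc)\le a(\Cc)$ be the infimum of all $d\ge0$ for which $|E(G)|-d|V(G)|$ is bounded above on~$\Cc$.
Let $\gf(G)\le\gamma(G)$ be the fractional domination number.
Amiri and Siebertz~\cite[Theorems~1.1(c) and~1.3]{AS26} computed dominating sets of size at most
\begin{equation}\label{eq:old}
(2a(\Cc)+1+\eps)\gf(G)\qquad\text{and}\qquad(2d^*(\Cc)+1+\eps)\gamma(G).
\end{equation}
Picavet~\cite{Pic26} independently obtained density bounds of this form against $\gamma(G)$, for all classes of bounded expansion.
Amiri, Siebertz and Wawrzyniak~\cite{ASW26} then achieved $(2a+1)\gf(G)$ for every rational $a\ge\max\{1,a(\Cc)\}$, even with short broadcast messages.

These bounds determine $\rho$ for planar graphs, for bounded genus, for bounded treewidth, and for $K_t$-minor-free graphs with $t\le9$.
For other classes they leave large gaps.
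For $K_t$-minor-free graphs, $\rho$ was known to lie between $2t-3$ and $O(t\sqrt{\log t})$.
For $K_{2,t}$-minor-free graphs with $t\ge4$, it was known to lie between $5$ and $\min\{t+2,50\}$, where the bound $50$ is due to Bonamy, Gavoille, Picavet and Wesolek~\cite{BGPW25}.
These two gaps form the first open problem of~\cite[Section~9]{AS26}.
We close both by determining $\rho(\Cc)$ for every proper minor-closed class.

\subsection{Our results}

The \emph{path power} $P_n^r$ has vertices $1,\ldots,n$ and an edge $ij$ whenever $1\le|i-j|\le r$.
Define
\[
p(\Cc)=\max\bigl(\{0\}\cup\{r\ge1:P_n^r\in\Cc\text{ for every }n\}\bigr).
\]
Counting the edges of $P_n^r$ gives $p(\Cc)\le d^*(\Cc)\le a(\Cc)$.
Our main theorem replaces density by this smaller parameter.

\begin{theorem}\label{thm:main}
Let $\Cc$ be a proper minor-closed class and let $\eps\in(0,1]$.
\begin{enumerate}[label=(\alph*)]
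\item A deterministic LOCAL algorithm with $2^{O_\Cc(1/\eps)}$ rounds computes, on every $G\in\Cc$, a dominating set of size at most $(2p(\Cc)+1+\eps)\gamma(G)$.
\item Let $\mathcal A$ be any deterministic constant-round algorithm that computes a dominating set $\mathcal A(G)$ on every $G\in\Cc$.
Then a deterministic constant-round algorithm computes, on every $G\in\Cc$, a dominating set of size at most
\[
\min\bigl\{(2p(\Cc)+1+\eps)\gamma(G),\ |\mathcal A(G)|\bigr\}.
\]
\end{enumerate}
The vertices need to know neither the order of $G$ nor its maximum degree.
\end{theorem}

Taking for $\mathcal A$ the algorithm of~\cite[Theorem~1.1(c)]{AS26}, we obtain output size at most
\[
\min\bigl\{(2p(\Cc)+1+\eps)\gamma(G),\ (2a(\Cc)+1+\eps)\gf(G)\bigr\},
\]
which strengthens both bounds in~\eqref{eq:old}.
Part~(b) loses nothing relative to $\mathcal A$, so it also preserves the exact coefficients of~\cite{ASW26} in the LOCAL model.
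The benchmark in part~(a) cannot be changed to $\gf$.
Indeed, the graphs whose components have at most four vertices form a class with $p=0$, while $\gamma(C_4)=2$ and $\gf(C_4)=4/3$.

For $r\ge1$, no deterministic constant-round algorithm has ratio less than $2r+1$ on the graphs $P_n^r$~\cite[Theorem~8.7]{AS26}.
Hence Theorem~\ref{thm:main}(a) is tight for every class.

\begin{corollary}\label{cor:formula}
Every proper minor-closed class $\Cc$ satisfies $\rho(\Cc)=2p(\Cc)+1$.
\end{corollary}

In particular, $\rho(\Cc)$ is always an odd integer.
Evaluating $p$ gives the following values, which Table~\ref{tab:results} compares with earlier work.

\begin{corollary}\label{cor:examples}
The infimum of the deterministic constant-round approximation ratios is
\begin{enumerate}[label=(\alph*),nosep]
\item $2t-3$ on $K_t$-minor-free graphs, for every $t\ge3$;
\item $2r-1$ or $2r+1$ on $F$-minor-free graphs, for every graph $F$ of pathwidth $r\ge1$;
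\item $2s+1$ on $K_{s,t}$-minor-free graphs, for all $s\ge1$ and $t\ge\max\{s,3\}$.
\end{enumerate}
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
class & earlier guarantee & this paper & lower bound\\
\midrule
$K_t$-minor-free, $t\ge10$ & $\Theta(t\sqrt{\log t})$ \cite{AS26,ASW26} & $2t-3$ & $2t-3$\\
$K_{2,t}$-minor-free, $t\ge4$ & $\min\{t+2,50\}$ \cite{AS26,ASW26,BGPW25} & $5$ & $5$\\
$K_{s,t}$-minor-free, $t\ge s\ge3$ & $2a(\Cc)+1\ge s+t-1$ \cite{AS26,ASW26} & $2s+1$ & $2s+1$\\
$F$-minor-free, $F$ connected & $2a(\Cc)+1\ge|V(F)|-1$ \cite{AS26,ASW26} & $2\pw(F)+1$ & $2\pw(F)-1$\\
proper minor-closed $\Cc$ & $2d^*(\Cc)+1$ \cite{AS26} & $2p(\Cc)+1$ & $2p(\Cc)+1$\\
\bottomrule
\end{tabular}
\caption{Deterministic constant-round ratios against $\gamma$, with additive terms $\eps$ omitted.
All lower bounds come from powers of paths.}
\label{tab:results}
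\end{table}

\subsection{Proof overview}

Density enters~\eqref{eq:old} when a fractional solution is rounded.
Our algorithm uses no linear program.
It partitions the graph into connected clusters, and each cluster selects a smallest set of vertices of $G$ that dominates it.
Write $p=p(\Cc)$.
If every cluster is adjacent to at most $2p$ others, then each vertex of an optimal solution is useful to at most $2p+1$ clusters, and the ratio is at most $2p+1$.
A few exceptional edges between clusters can be tolerated.
We therefore aim for a quotient of small \emph{degree}.
Unlike a quotient with few edges, it can be found deterministically in a constant number of rounds.

We color each vertex by the relative order of the identifiers in a ball around it.
A constant fraction of the edges between different colors can be contracted, and we repeat this on the quotient.
At some level little is contracted, so almost all adjacent vertices have the same color.
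A large region of one color with small boundary resembles a Cayley graph of a torsion-free amenable group.
Our main structural result says that such a graph of degree $2k$ contains every $P_n^k$ as a minor.
In $\Cc$ this forces $k\le p$.
Thus contraction can stall only where the degree is already at most~$2p$.

The vertices cannot recognize the level at which this happens, but they do not have to: merging clusters never increases the sum of the cluster optima.
The remaining work is to handle the unbounded degrees and edge weights of the quotients, with constants that do not depend on the level.
For Theorem~\ref{thm:main}(b), we choose between two dominating sets region by region.
This choice is a submodular minimization problem, which we approximate without any symmetry breaking.

\subsection{Related work}

\paragraph{Clustering.}
Forming groups around an initial dominating set, contracting heavy stars, and repairing boundaries with group leaders are due to Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CH06,CHW08}.
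Star contraction by one coin per part was used by Levi and Ron~\cite{LR15}.
We follow the version of this framework in~\cite[Sections~4 and~5]{AS26}, and fix the coins by the standard method of conditional expectations, as in~\cite{GHK18}.
What is new here is the degree bound for the quotient and the coloring that achieves it.

\paragraph{Ratios below the density bound.}
The $50$-approximation of~\cite{BGPW25} showed that the ratio need not grow with the order of the excluded minor.
It relies on local cuts, asymptotic dimension, and the structure of $K_{2,t}$-minor-free graphs.
The transfer theorem of Bonamy et al.~\cite{BDGPSW26} gives a ratio independent of the genus, and the optimal value $7$ on every fixed surface is attained in~\cite{ASW26}.
The lower bound $2r+1$ was proved earlier for path powers with additional leaves in Picavet's thesis; see~\cite{Pic26}.

\paragraph{Orders and groups.}
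Naor and Stockmeyer~\cite{NS95} showed the role of order-invariant algorithms and used local comparisons of identifiers to break symmetry in graphs of odd degree.
G\"o\"os, Hirvonen and Suomela~\cite{GHS13} used Cayley graphs of left-ordered groups to prove lower bounds for local approximation.
We use the same objects in the opposite direction, to describe where an algorithm makes no progress.
For one-ended groups we rely on Thomassen's work on minors of vertex-transitive graphs~\cite{Tho92}.
Sliding tokens to reroute disjoint rays, which we do for the group $\Z$, is an idea also used by Bowler et al.~\cite{BEEGHPT23}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the known results we use.
Section~\ref{sec:minor} proves the structural result, and Section~\ref{sec:color} turns it into a coloring algorithm.
Sections~\ref{sec:cluster} and~\ref{sec:alg} prove Theorem~\ref{thm:main}(a), and Section~\ref{sec:combine} proves part~(b).
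Section~\ref{sec:sharp} proves Corollary~\ref{cor:examples}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, and they are finite unless denoted by~$\Omega$.
We write $N[S]$ for the closed neighborhood of $S$, $\partial S$ for the set of edges with exactly one endpoint in $S$, and $B(v,r)$ for the ball of radius $r$ around~$v$.
The Cartesian product $J\cart P_N$ consists of $N$ copies of $J$, called \emph{layers}, with corresponding vertices of consecutive layers joined.

A \emph{weighted graph} $Q$ has positive integer edge weights $w$, and $w(Q)$ is their sum.
For a vertex coloring $\varphi$, not necessarily proper, $\cut_Q(\varphi)$ is the total weight of the edges whose endpoints have different colors.
If $\Pp$ partitions a graph $H$ into connected parts, then $H/\Pp$ is the minor obtained by contracting the parts.
The weight of an edge of $H/\Pp$ is the number of edges of $H$ that it represents.

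In the LOCAL model, vertices have distinct integer identifiers and exchange messages of any size with their neighbors in synchronous rounds.
Local computation is unrestricted, so in $r+1$ rounds a vertex can evaluate any computable function of its labelled ball of radius~$r$.
All guarantees hold for every assignment of identifiers.

From now on, fix a proper minor-closed class $\Cc$ and put
\[
p=p(\Cc),\qquad b=\max\{1,\lceil a(\Cc)\rceil\}.
\]
Constants may depend on $\Cc$ and are built into the algorithms.
By Hakimi's theorem~\cite{Hakimi65}, every graph in $\Cc$ has an orientation with out-degree at most~$b$.
We use such orientations only in the analysis.

\begin{fact}[{\cite{CHWW18}; see \cite[Fact~2.3]{AS26}}]\label{fact:initial}
There is a constant $c\ge1$ such that a deterministic constant-round algorithm computes a dominating set of size at most $c\gamma(G)$ on every $G\in\Cc$, without knowing the order or the maximum degree of~$G$.
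\end{fact}

\begin{fact}[{\cite[Lemma~4.1 and Corollary~4.4]{AS26}}]\label{fact:partition}
For every $\delta>0$ there is an integer $r$ such that every $H\in\Cc$ has a partition into connected parts of radius at most $r$, with at most $\delta|E(H)|$ edges between distinct parts.
\end{fact}

We need only the existence of this partition.

An infinite connected locally finite graph $\Omega$ is \emph{one-ended} if deleting any finite vertex set leaves exactly one infinite component.
It is \emph{amenable} if the infimum of $|\partial F|/|F|$ over its nonempty finite vertex sets $F$ is zero.

\begin{fact}[\cite{Tho92,Halin65}]\label{fact:thomassen}
Let $\Omega$ be a connected, locally finite, vertex-transitive, one-ended graph.
\begin{enumerate}[label=(\alph*),nosep]
\item Every finite planar graph is a minor of $\Omega$.
\item If $\Omega$ is $4$-connected and nonplanar, then every finite graph is a minor of $\Omega$.
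\end{enumerate}
\end{fact}

For~(a), the end of $\Omega$ is thick by~\cite[Proposition~5.6]{Tho92}, so Halin's grid theorem applies.
In particular, $\Omega$ has infinite treewidth.
Part~(b) then follows from Thomassen's theorem that a $4$-connected locally finite vertex-transitive graph with no infinite clique minor is planar or has finite treewidth.
Both results of Thomassen are also stated in~\cite[Section~1]{EGL24}.

\begin{fact}[\cite{Sta71,Fol55}]\label{fact:stallings}
Let $\Omega$ be a connected locally finite Cayley graph of an infinite torsion-free group~$\Gamma$.
If $\Omega$ is amenable and not one-ended, then $\Gamma\cong\Z$.
\end{fact}

Indeed, by Stallings' theorem, a finitely generated torsion-free group with more than one end is $\Z$ or a free product of two nontrivial groups.
In the second case it contains a free group of rank two and is not an amenable group.
By F{\o}lner's criterion, its Cayley graph is then not amenable.

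\section{The minor lemma}\label{sec:minor}

In this section we find path powers in the graphs on which comparing identifiers cannot break symmetry.
We begin with products of a finite graph and a path.

\begin{lemma}\label{lem:tokens}
Let $k,n\ge1$, and let $J$ be a finite connected vertex-transitive graph of degree at least $k-1$.
Then $P_n^k$ is a minor of $J\cart P_N$ for some~$N$.
\end{lemma}

\begin{proof}
A \emph{configuration} places $k$ labelled tokens on distinct vertices of $J$.
A \emph{move} slides one token to an adjacent unoccupied vertex.
We first find a configuration from which any two given tokens can be made adjacent by a sequence of moves.
Fix a vertex~$x$.
If $J$ has degree at least $k$, place the tokens on neighbors of~$x$.
Any token can move to $x$, where it is adjacent to all the others.

If $J$ has degree $k-1$, place the tokens on $N[x]$.
Consider the tokens on two nonadjacent vertices $u,v\in N(x)$.
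Suppose that some $y\in N(x)\setminus\{u,v\}$ has a neighbor $y'\notin N[x]$.
Then the moves $y\to y'$, $x\to y$ and $u\to x$ make the two tokens adjacent.
Otherwise $N[y]=N[x]$ for every such $y$, so $u$ and $v$ each have exactly $k-2$ neighbors in $N[x]$.
Thus exactly two edges leave $N[x]$, one at $u$ and one at~$v$.
Every finite connected graph has a vertex that is not a cut vertex, so by transitivity $J$ has no cut vertex.
As $J$ has at least three vertices, the edge leaving at $u$ lies on a cycle.
This cycle re-enters $N[x]$ at $v$, and we slide the token from $u$ along it until it is adjacent to~$v$.

Moves are reversible.
Hence there is a sequence of configurations $z_0,z_1,\ldots$, periodic with some period $T\ge1$, in which consecutive configurations differ by at most one move and every two tokens are adjacent in one of $z_1,\ldots,z_T$.
In layer $t$ of $J\cart P_N$, assign to token $\alpha$ the copies of $z_{t-1}(\alpha)$ and $z_t(\alpha)$.
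These two vertices are equal or adjacent, and distinct tokens receive disjoint sets.
The sets of $\alpha$ in layers $t$ and $t+1$ are joined at $z_t(\alpha)$.
Take $N=T(n+k-1)$, divide the layers into consecutive blocks of $T$, and contract the vertices of each token within each block.
This gives $K_k\cart P_{n+k-1}$ as a minor.

Finally, represent vertex $i$ of $P_n^k$ by the path $\{(i\bmod k,j):i\le j<i+k\}$ in this product.
These paths are disjoint.
If $0<i'-i<k$, the paths of $i$ and $i'$ are adjacent in layer~$i'$.
If $i'=i+k$, they are adjacent between layers $i'-1$ and~$i'$.
\end{proof}

An \emph{ordered graph} is a graph with a linear order on its vertices, and isomorphisms of ordered graphs must preserve the order.
It is \emph{homogeneous} if its automorphisms act transitively on its vertices.

\begin{lemma}[minor lemma]\label{lem:minor}
Let $\Omega$ be a connected, locally finite, homogeneous ordered graph with at least one edge.
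Then $\Omega$ is infinite and has even degree $2k$.
If $\Omega$ is amenable, then $P_n^k$ is a minor of $\Omega$ for every~$n$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of order-preserving automorphisms, and fix a vertex~$o$.
An element that fixes $o$ permutes each finite ball around $o$ while preserving its order, so it is the identity.
Thus $g\mapsto g(o)$ identifies $\Omega$ with the Cayley graph of $\Gamma$ for the symmetric generating set $\{g:g(o)\in N(o)\}$.
For $g\ne1$, the sequence $o,g(o),g^2(o),\ldots$ is strictly monotone.
Hence $\Gamma$ is infinite and torsion-free.
Moreover, $g(o)>o$ if and only if $g^{-1}(o)<o$.
So for some $k\ge1$, every vertex has exactly $k$ larger and $k$ smaller neighbors.
Now assume that $\Omega$ is amenable.

Suppose first that $\Omega$ is one-ended.
If $k\le3$, then $P_n^k$ is planar~\cite[Lemma~8.6]{AS26}, and Fact~\ref{fact:thomassen}(a) applies.
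Let $k\ge4$.
If deleting a finite set $Z$ disconnects $\Omega$, then some component of $\Omega-Z$ is finite.
The $k$ larger neighbors of its largest vertex all lie in $Z$, so $|Z|\ge4$.
Thus $\Omega$ is $4$-connected.
A finite set $F$ with $|\partial F|<|F|$ spans more than $(2k-1)|F|/2>3|F|$ edges, so $\Omega$ is nonplanar.
Fact~\ref{fact:thomassen}(b) gives the required minor.

Otherwise $\Gamma\cong\Z$ by Fact~\ref{fact:stallings}.
Then $\Omega$ has vertex set $\Z$ and edges $\{z,z+s\}$ for $s\in S$, where $S$ is a set of $k$ positive integers that generates~$\Z$.
Put $m=\max S$.
Let $J$ be the graph on $\Z/m\Z$ with edges $\{x,x+s\}$ for $s\in S\setminus\{m\}$.
It is connected and vertex-transitive.
Its degree is at least $k-1$, since the elements of $S\setminus\{m\}$ are distinct nonzero residues.

Divide $\Z$ into intervals of $2m$ consecutive integers.
Each residue class meets each interval in an edge $\{z,z+m\}$, which we contract.
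The edge $\{z+m,z+2m\}$ leads to the same residue in the next interval.
For $s\in S\setminus\{m\}$, the edge $\{z,z+s\}$ stays within the interval.
Hence $\Omega$ contains $J\cart P_N$ as a minor for every $N$, and Lemma~\ref{lem:tokens} completes the proof.
\end{proof}

\section{Symmetry breaking}\label{sec:color}

We now show that degrees above $2p$ allow a proportional amount of symmetry breaking.
We treat unweighted graphs of bounded degree first, then add weights, and finally remove the degree bound.

The \emph{$r$-type} of a vertex $v$ in an ordered graph is the isomorphism class of the ordered graph induced by $B(v,r)$, rooted at~$v$.
It determines the $s$-type for every $s\le r$, and it determines the degree if $r\ge1$.
For a fixed radius and degree bound there are finitely many types.
In our algorithms, vertices are ordered by their identifiers.

\begin{lemma}\label{lem:types}
For every integer $\Delta\ge1$ there is an integer $R\ge1$ with the following property.
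Let $Q\in\Cc$ be an ordered graph of maximum degree at most $\Delta$, and let $Y$ be the set of edges whose endpoints have different $R$-types.
Then at most $R|Y|$ vertices of $Q$ have degree greater than~$2p$.
\end{lemma}

\begin{proof}
Suppose that for every $i\ge1$ there is a counterexample $Q_i$ for $R=i$.
Let $Y_i$ be the corresponding edge set, and let $n_i>i|Y_i|$ be the number of vertices of degree greater than~$2p$.
Partition these vertices according to their $i$-types.
Every edge leaving a class belongs to $Y_i$, so the boundary sizes of the classes sum to at most $2|Y_i|<2n_i/i$.
Some class $A_i$ therefore satisfies
\begin{equation}\label{eq:boundary}
|\partial A_i|<\tfrac2i|A_i|.
\end{equation}

By a diagonal argument, we may restrict $i$ to an infinite set such that, for every $s$, the common $s$-type of the vertices of $A_i$ equals a fixed type $\sigma_s$ for all large~$i$.
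Each $\sigma_s$ is the ball of radius $s$ around the root of $\sigma_{s+1}$.
Their union is a connected ordered graph $\Omega$ with a root $o$ whose $s$-type is $\sigma_s$ for every~$s$.
The maximum degree of $\Omega$ is at most $\Delta$, the root has degree greater than $2p$, and every finite subgraph of $\Omega$ belongs to~$\Cc$.

\emph{The graph $\Omega$ is homogeneous.}
Let $x$ be a vertex at distance $t$ from $o$, and let $s\ge0$.
If $v\in A_i$ and $B(v,t)\not\subseteq A_i$, then $v$ is within distance $t$ of the endpoint in $A_i$ of an edge of~$\partial A_i$.
There are at most $(\Delta+1)^t|\partial A_i|$ such vertices.
By~\eqref{eq:boundary}, for large $i$ we can thus choose $v\in A_i$ with $B(v,t)\subseteq A_i$ and with $(s+t)$-type~$\sigma_{s+t}$.
The isomorphism between the balls of radius $s+t$ around $o$ and $v$ maps $x$ to a vertex of $A_i$ and preserves its $s$-type.
Hence $x$ has $s$-type $\sigma_s$, for every~$s$.
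An isomorphism between finite ordered graphs is unique, so the isomorphisms $B(o,s)\to B(x,s)$ extend one another.
Their union is an order-preserving automorphism of $\Omega$ that maps $o$ to~$x$.

\emph{The graph $\Omega$ is amenable.}
Let $\delta>0$, and take $r$ from Fact~\ref{fact:partition}.
Choose $i\ge2/\delta$ so large that the vertices of $A_i$ have $(r+1)$-type $\sigma_{r+1}$, and apply that fact to $Q_i[A_i]$.
With boundaries taken in $Q_i$, the parts $P$ satisfy
\[
\sum_P|\partial P|\le\delta\Delta|A_i|+|\partial A_i|\le\delta(\Delta+1)|A_i|.
\]
Some part therefore has $|\partial P|\le\delta(\Delta+1)|P|$.
This part lies in $B(v,r)$ for a vertex $v\in A_i$.
As $v$ has type $\sigma_{r+1}$, the copy of $P$ in $B(o,r)$ has the same size and the same number of boundary edges.
Since $\delta$ was arbitrary, $\Omega$ is amenable.

By Lemma~\ref{lem:minor}, $\Omega$ has degree $2k$ for some $k>p$ and contains every $P_n^k$ as a minor.
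Each of these minors occurs in a finite subgraph of $\Omega$, and so belongs to~$\Cc$.
This contradicts the definition of~$p$.
\end{proof}

We next define the weighted counterpart of having degree greater than~$2p$.
Let $Q$ be a weighted graph.
At each vertex $v$, sort the incident edges by nonincreasing weight, breaking ties by the identifier of the other endpoint.
The position of an edge in this list is its \emph{rank} at~$v$.
Let $w_i(v)$ be the weight of the edge of rank $i$, or $0$ if there is none.
The \emph{surplus} of $Q$ is
\[
\sur(Q)=\sum_{v\in V(Q)}\ \sum_{i>2p}w_i(v).
\]

\begin{lemma}\label{lem:surplus}
Every weighted graph $Q$ has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item There is an edge set $X$ with $w(X)\le\sur(Q)$ such that $Q-X$ has maximum degree at most~$2p$.
\item For every integer $s\ge1$, we have $\sum_vw_{2p+s}(v)\le\sur(Q)/s$.
\item For every edge set $Z$, we have $\sur(Q)\le\sur(Q-Z)+2w(Z)$.
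\end{enumerate}
\end{lemma}

\begin{proof}
For~(a), take the edges that have rank greater than $2p$ at some endpoint.
For~(b), each of $w_{2p+1}(v),\ldots,w_{2p+s}(v)$ is at least $w_{2p+s}(v)$.
For~(c), the contribution of $v$ is its total incident weight minus the largest weight of a set of at most $2p$ incident edges.
Deleting $Z$ decreases the first quantities by $2w(Z)$ in total and does not increase the second ones.
\end{proof}

A \emph{local coloring} is a deterministic constant-round algorithm that assigns to each vertex of a weighted graph a color from a fixed finite set.
Neither the number of rounds nor the set of colors may depend on the weights.

\begin{lemma}\label{lem:weights}
For every integer $\Delta\ge1$ there are a constant $C_\Delta$ and a local coloring $\psi$ such that $\sur(Q)\le C_\Delta\cut_Q(\psi)$ for every weighted $Q\in\Cc$ of maximum degree at most~$\Delta$.
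\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:types} and put $K=4\Delta+1$.
For $j\ge0$, let $Q_j$ be the unweighted spanning subgraph formed by the edges of weight at least~$K^j$.
Let $\tau_j(v)$ be the $R$-type of $v$ in $Q_j$, and let $Y_j$ be the set of edges $uv$ of $Q_j$ with $\tau_j(u)\ne\tau_j(v)$.
Let $j(v)$ be the largest $j$ such that $v$ is incident with an edge of $Y_j$, or $0$ if there is no such~$j$.
Define $\psi(v)=\tau_{j(v)}(v)$.
This color is an $R$-type and is computable from the weighted ball of radius $R+1$ around $v$, so $\psi$ is a local coloring.

Put $W=\sum_jK^j|Y_j|$.
If $K^j\le w_{2p+1}(v)<K^{j+1}$, then $v$ has degree greater than $2p$ in $Q_j$ and contributes at most $\Delta K^{j+1}$ to the surplus.
Applying Lemma~\ref{lem:types} to each $Q_j$ gives
\[
\sur(Q)\le\sum_j\Delta K^{j+1}R|Y_j|=\Delta KRW.
\]

Let $Y_j'$ consist of the edges $uv\in Y_j$ with $j(u)=j(v)=j$.
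Every edge of $Y_j\setminus Y_j'$ has an endpoint that is incident with an edge of $Y_i$ for some $i>j$.
Hence $|Y_j\setminus Y_j'|\le2\Delta\sum_{i>j}|Y_i|$, and
\[
\sum_jK^j|Y_j\setminus Y_j'|
\le2\Delta\sum_i|Y_i|\sum_{j<i}K^j
\le\frac{2\Delta}{K-1}W=\frac W2.
\]
The sets $Y_j'$ are pairwise disjoint, and their edges are bichromatic under~$\psi$.
Thus $\cut_Q(\psi)\ge\sum_jK^j|Y_j'|\ge W/2$, and we can take $C_\Delta=2\Delta KR$.
\end{proof}

To remove the degree bound, we let each vertex of large degree distribute alternating bits among its neighbors.

\begin{theorem}\label{thm:color}
There are a constant $C\ge1$ and a local coloring $\varphi$ such that $\sur(Q)\le C\cut_Q(\varphi)$ for every weighted graph $Q\in\Cc$.
\end{theorem}

\begin{proof}
Put $h=2p+8b$ and $\Delta=2p+8h$.
Let $Z_1$ be the set of edges with rank greater than $h$ at both endpoints.
Let $Z_2$ be the set of edges with rank at most $h$ at one endpoint and greater than $\Delta$ at the other.
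All remaining edges have rank at most $\Delta$ at both endpoints.
Therefore $Q'=Q-(Z_1\cup Z_2)$ has maximum degree at most~$\Delta$.

Orient $Q$ with out-degree at most~$b$.
An edge of $Z_1$ with tail $v$ has weight at most $w_h(v)$, so Lemma~\ref{lem:surplus}(b) gives
\begin{equation}\label{eq:z1}
w(Z_1)\le b\sum_vw_h(v)\le\tfrac18\sur(Q).
\end{equation}

For a vertex $v$ and $1\le i\le h$, let $E_{v,i}$ be the set of edges $uv$ with rank $i$ at $u$ and rank greater than $\Delta$ at~$v$.
These sets partition~$Z_2$.
The vertex $v$ lists $E_{v,i}$ as $u_1v,u_2v,\ldots$ in order of rank at $v$, and assigns the bit $\beta_i(u_j)=j\bmod2$.
A vertex has at most one edge of rank $i$, so no bit is assigned twice.
Set all unassigned bits to $0$, and let $\beta=(\beta_1,\ldots,\beta_h)$.

Let $y_1\ge y_2\ge\cdots$ be the weights in the list $E_{v,i}$, padded with zeros.
Whatever the value of $\beta_i(v)$, each complete pair $u_{2j-1}v,u_{2j}v$ contains an edge that is bichromatic under~$\beta$.
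The bichromatic edges of $E_{v,i}$ therefore have weight at least
\[
y_2+y_4+\cdots\ge\tfrac12\bigl(w(E_{v,i})-y_1\bigr)\ge\tfrac12\bigl(w(E_{v,i})-w_\Delta(v)\bigr).
\]
Summing over $v$ and $i$, and using Lemma~\ref{lem:surplus}(b) again, we obtain
\begin{equation}\label{eq:z2}
w(Z_2)\le2\cut_Q(\beta)+h\sum_vw_\Delta(v)\le2\cut_Q(\beta)+\tfrac18\sur(Q).
\end{equation}

Both $Q'$ and $\beta$ are computed in a constant number of rounds.
Let $\psi$ be the coloring of $Q'$ from Lemma~\ref{lem:weights}, and put $\varphi=(\beta,\psi)$.
By Lemma~\ref{lem:surplus}(c), \eqref{eq:z1} and~\eqref{eq:z2},
\[
\sur(Q)\le C_\Delta\cut_{Q'}(\psi)+4\cut_Q(\beta)+\tfrac12\sur(Q).
\]
Each of the two cuts is at most $\cut_Q(\varphi)$, so $C=2C_\Delta+8$ suffices.
\end{proof}

\section{Deterministic clustering}\label{sec:cluster}

We use the coloring to select stars for contraction.
The heaviest-edge rule and the coins are those of~\cite{CHW08,LR15,AS26}, restricted to bichromatic edges.
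The colors provide a schedule for fixing the coins.
In this section and the next, $C$ is the constant of Theorem~\ref{thm:color}.

\begin{lemma}\label{lem:stars}
A deterministic constant-round algorithm computes, on every weighted $Q\in\Cc$, an edge set $M$ that forms vertex-disjoint stars and satisfies $w(M)\ge\sur(Q)/(4bC)$.
\end{lemma}

\begin{proof}
Compute the coloring $\varphi$ of Theorem~\ref{thm:color}.
Let $I$ be the set of vertices incident with a bichromatic edge.
Each $u\in I$ chooses a heaviest such edge $e_u=\{u,\pi(u)\}$, breaking ties by identifier.
In an orientation with out-degree at most $b$, every bichromatic edge with tail $u$ has weight at most $w(e_u)$.
Hence $\cut_Q(\varphi)\le b\sum_{u\in I}w(e_u)$.

For $q\in[0,1]^I$, consider
\[
\Phi(q)=\sum_{u\in I}w(e_u)\,(1-q_u)\,q_{\pi(u)}.
\]
Start with $q\equiv1/2$, so that $\Phi(q)\ge\cut_Q(\varphi)/(4b)$, and process the color classes one after another.
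Since $u$ and $\pi(u)$ have different colors, $\Phi$ is an affine function of the variables in the current class.
Each vertex of this class learns its coefficient from its neighbors.
It sets its variable to $1$ if the coefficient is positive, and to $0$ otherwise.
These simultaneous changes do not decrease~$\Phi$.

After a constant number of rounds, $q$ is integral.
Let $M=\{e_u:q_u=0,\ q_{\pi(u)}=1\}$.
Every edge of $M$ joins a vertex of value $0$ to a vertex of value $1$, and every vertex of value $0$ lies on at most one such edge.
Thus $M$ forms disjoint stars, and $w(M)=\Phi(q)\ge\sur(Q)/(4bC)$.
\end{proof}

\begin{theorem}\label{thm:cluster}
For every integer $L\ge1$, a deterministic algorithm with $O_\Cc(3^L)$ rounds computes, on every $H\in\Cc$, a partition $\Pp_L$ into connected parts of diameter less than $3^L$ with the following property.
Some partition $\Pp$ into connected parts refines $\Pp_L$ and satisfies
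\[
\sur(H/\Pp)\le\frac{4bC}{L}\,|E(H)|.
\]
\end{theorem}

\begin{proof}
Let $\Pp_0$ be the partition into singletons.
For $t=0,\ldots,L-1$, apply Lemma~\ref{lem:stars} to the weighted quotient $Q_t=H/\Pp_t\in\Cc$, in which each part uses its smallest identifier.
Merge the parts along the resulting stars $M_t$ to obtain~$\Pp_{t+1}$.
Merging a star of connected parts of diameter at most $d$ gives a connected part of diameter at most $3d+2$.
By induction, the parts of $\Pp_t$ have diameter at most $3^t-1$.
One round on $Q_t$ can thus be simulated in $O(3^t)$ rounds on $H$, which gives the round bound.

The edges represented by $M_t$ become internal to parts, so $w(Q_{t+1})\le w(Q_t)-w(M_t)$.
Consequently,
\[
\sum_{t=0}^{L-1}\sur(Q_t)\le4bC\sum_{t=0}^{L-1}w(M_t)\le4bC\,w(Q_0)=4bC\,|E(H)|.
\]
Take $\Pp=\Pp_t$ for an index $t<L$ that minimizes $\sur(Q_t)$.
\end{proof}

\section{The deterministic algorithm}\label{sec:alg}

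For $U\subseteq V(G)$, let $\gamma_G(U)$ be the minimum size of a set $D\subseteq V(G)$ with $U\subseteq N[D]$.
The set $D$ may contain vertices outside~$U$.
Taking unions of such sets shows that
\begin{equation}\label{eq:subadd}
\gamma_G(U\cup U')\le\gamma_G(U)+\gamma_G(U').
\end{equation}

\begin{algorithm}[ht]
\caption{$\textsc{ClusterDom}(L)$ on $G\in\Cc$}\label{alg:main}
\begin{enumerate}[label=\arabic*:,itemsep=1pt,topsep=4pt]
\item Compute a dominating set $D_0$ by Fact~\ref{fact:initial}.
\item Assign every vertex of $D_0$ to itself, and every other vertex to its neighbor in $D_0$ of smallest identifier. The \emph{group} $W_v$ consists of the vertices assigned to $v\in D_0$.
\item Let $H$ be the unweighted simple graph on $D_0$ obtained by contracting the groups.
\item Compute the partition $\Pp_L$ of $H$ from Theorem~\ref{thm:cluster}.
\item For each $P\in\Pp_L$, choose a smallest set $D_P\subseteq V(G)$ that dominates $W(P)=\bigcup_{v\in P}W_v$, breaking ties by identifiers.
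\item Return $D=\bigcup_{P\in\Pp_L}D_P$.
\end{enumerate}
\end{algorithm}

In Algorithm~\ref{alg:main}, each $v\in D_0$ dominates its group.
The groups are therefore connected, and
\begin{equation}\label{eq:H}
H\in\Cc,\qquad|E(H)|\le b|D_0|\le bc\,\gamma(G).
\end{equation}
The next lemma bounds the cost of any partition of $H$ in terms of its surplus.
It applies the boundary repair of~\cite{CHW08} only to the exceptional edges of the quotient.

\begin{lemma}\label{lem:cost}
Every partition $\Pp$ of $H$ into connected parts satisfies
\[
\sum_{P\in\Pp}\gamma_G(W(P))\le(2p+1)\gamma(G)+2\sur(H/\Pp).
\]
\end{lemma}

\begin{proof}
Put $Q=H/\Pp$ and take $X\subseteq E(Q)$ from Lemma~\ref{lem:surplus}(a).
Let $A\subseteq D_0$ be the set of endpoints of the edges of $H$ represented by~$X$.
Then $|A|\le2w(X)\le2\sur(Q)$.
Let $D^*$ be a minimum dominating set of~$G$.
For $P\in\Pp$, define
\[
S_P=(A\cap P)\cup\bigcup_{P'\in N_{Q-X}[P]}\bigl(D^*\cap W(P')\bigr).
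\]

We claim that $S_P$ dominates $W(P)$.
Let $u\in W_v$ with $v\in P$, and choose $d\in D^*\cap N[u]$, say with $d\in W_{v'}$ and $v'\in P'$.
If $P'\in N_{Q-X}[P]$, then $d\in S_P$.
Otherwise $P'\ne P$, and the edge $ud$ shows that $vv'\in E(H)$ and $PP'\in X$.
In this case $v\in A\cap P$, and $v$ dominates~$u$.

Each vertex of $A$ is counted once in the first terms of the sets~$S_P$.
Since $Q-X$ has maximum degree at most $2p$, each vertex of $D^*$ is counted at most $2p+1$ times in the second terms.
Hence $\sum_P|S_P|\le|A|+(2p+1)\gamma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Run Algorithm~\ref{alg:main} with $L=\lceil8b^2cC/\eps\rceil$.
The sets $W(P)$ cover $V(G)$, so the output dominates~$G$.
Let $\Pp$ be the refinement of $\Pp_L$ given by Theorem~\ref{thm:cluster}.
By~\eqref{eq:subadd}, Lemma~\ref{lem:cost} and~\eqref{eq:H},
\begin{align*}
|D|\le\sum_{P\in\Pp_L}\gamma_G(W(P))
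&\le\sum_{P\in\Pp}\gamma_G(W(P))\\
&\le(2p+1)\gamma(G)+\frac{8bC}{L}|E(H)|
\le(2p+1+\eps)\gamma(G).
\end{align*}

Steps~1--3 take a constant number of rounds.
Adjacent vertices of $H$ have distance at most three in $G$, so Step~4 takes $O_\Cc(3^L)$ rounds.
Each set $N[W(P)]$ has diameter $O(3^L)$ and contains~$D_P$.
The vertex of smallest identifier in $P$ collects the graph on this set, finds $D_P$ by exhaustive search, and informs the chosen vertices.
The total number of rounds is $O_\Cc(3^L)=2^{O_\Cc(1/\eps)}$.
All parameters depend only on $\Cc$ and~$\eps$.
\end{proof}

\section{Combining two algorithms}\label{sec:combine}

A constant-round algorithm cannot tell which of two dominating sets is smaller.
The following lemma shows that it can nevertheless match one of them exactly and the other up to a small error.
The proof uses the standard uncrossing argument for submodular functions.

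\begin{lemma}\label{lem:combine}
For every $\eta>0$ there is a deterministic constant-round algorithm that, given $G\in\Cc$ and two dominating sets $D_1,D_2$ of $G$, computes a dominating set of size at most $\min\{|D_1|+\eta\gamma(G),\ |D_2|\}$.
\end{lemma}

\begin{proof}
Form the groups and the graph $H$ as in Algorithm~\ref{alg:main}.
For $S\subseteq V(H)$, let $A(S)\subseteq D_0$ be the set of endpoints of the edges in $\partial S$, where the boundary is taken in~$H$.
Put
\[
D(S)=(D_1\cap W(S))\cup(D_2\setminus W(S))\cup A(S).
\]
This set dominates~$G$.
Indeed, let $u\in W_v$.
If $v\in A(S)$, then $v$ dominates~$u$.
Otherwise $N[u]$ lies entirely inside or entirely outside $W(S)$, and $u$ is dominated by the retained part of $D_1$ or of~$D_2$.
Moreover, $|D(S)|\le|D_2|+f(S)$, where
\[
f(S)=\sum_{v\in S}\bigl(|D_1\cap W_v|-|D_2\cap W_v|\bigr)+2|\partial S|.
\]
We have $f(\emptyset)=0$, and $f$ is submodular because it is a sum of an additive function and a cut function.

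Call a set $T$ \emph{safe} if $f(T)\le f(T')$ for every $T'\subseteq T$.
For a safe set $T$ and any set $Z$, submodularity gives
\begin{equation}\label{eq:safe}
f(Z\cup T)\le f(Z)+f(T)-f(Z\cap T)\le f(Z).
\end{equation}
Take $r$ from Fact~\ref{fact:partition} for $\delta=\eta/(4bc)$.
Let $S$ be the union of all safe sets that are contained in a ball of radius $r$ in~$H$.
The algorithm returns $D(S)$.
Membership in $S$ is determined by the information within distance $2r+1$ in $H$, so a constant number of rounds suffices.
Adding these safe sets one at a time and using~\eqref{eq:safe}, we see that $f(S)\le f(Z)$ for every $Z\subseteq S$.
The choice $Z=\emptyset$ gives $|D(S)|\le|D_2|$.

For the other bound, let $\Pp$ be the partition of $H$ from Fact~\ref{fact:partition}.
For each $P\in\Pp$, let $T_P$ minimize $f$ among the subsets of~$P$.
Then $T_P$ is safe and lies in a ball of radius $r$, so $T_P\subseteq S$.
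Since $f$ is submodular and $f(\emptyset)=0$, it is subadditive on disjoint sets.
Therefore
\[
f(S)\le f\Bigl(\bigcup_PT_P\Bigr)\le\sum_Pf(T_P)\le\sum_Pf(P)\le|D_1|-|D_2|+4\delta|E(H)|.
\]
By~\eqref{eq:H}, this gives $|D(S)|\le|D_1|+\eta\gamma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Compute $D_1$ by part~(a) with accuracy $\eps/2$, put $D_2=\mathcal A(G)$, and apply Lemma~\ref{lem:combine} with $\eta=\eps/2$.
\end{proof}

\section{Sharp bounds for excluded minors}\label{sec:sharp}

By Corollary~\ref{cor:formula}, it remains to decide which path powers contain a given excluded minor.
Complete bipartite graphs need a short argument.

\begin{lemma}\label{lem:bipartite}
If $s\ge1$ and $t\ge\max\{s,3\}$, then $K_{s,t}$ is not a minor of any~$P_n^s$.
\end{lemma}

\begin{proof}
For an integer $x$, write $I_x=\{x,\ldots,x+s-1\}$.
No edge of $P_n^s$ jumps over~$I_x$.
Hence a connected set meets $I_x$ whenever it has a vertex at most $x+s-1$ and a vertex at least~$x$.

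Suppose that there is a minor model of $K_{s,t}$.
Let $Z$ be the branch set whose maximum $m$ is smallest.
Every branch set adjacent to $Z$ has a vertex at most $m+s$ and a vertex greater than $m$, so it meets~$I_{m+1}$.
Thus the side $\mathcal B$ of the model opposite to $Z$ has exactly $s$ branch sets, and the side of $Z$ has~$t$.

Let $m'>m$ be the smallest maximum of a set in~$\mathcal B$.
For $m<x\le m'$, all $s$ sets of $\mathcal B$ meet $I_x$ and therefore cover it.
Hence they cover $\{m+1,\ldots,m'+s-1\}$.
Let $Z'\ne Z$ be a branch set on the side of~$Z$.
It has a vertex greater than $m$ and avoids this interval, which contains $I_{m'}$.
So all vertices of $Z'$ are at least $m'+s$.
As $Z'$ is adjacent to the set of $\mathcal B$ with maximum $m'$, it must contain $m'+s$.
There is thus at most one such $Z'$, contradicting $t\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
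The intervals of $r+1$ consecutive vertices form a path decomposition of~$P_n^r$.
Hence every minor of $P_n^r$ has pathwidth at most~$r$.

(a) The graph $K_t$ has pathwidth $t-1$ and equals $P_t^{t-1}$.
So the $K_t$-minor-free graphs have $p=t-2$.

(b) Let $F$ have pathwidth $r\ge1$.
The observation above gives $p\ge r-1$ for the $F$-minor-free graphs.
Take a path decomposition of $F$ with $N$ bags, each of size at most $r+1$.
Greedily color the vertices in order of first appearance with $r+1$ colors, so that each bag has distinct colors.
Represent a vertex of color $i$ by the pairs $(i,j)$ such that the $j$-th bag contains it.
This is a minor model of $F$ in $K_{r+1}\cart P_N$.
Numbering this product layer by layer shows that it is a subgraph of $P_{(r+1)N}^{r+1}$.
Hence $p\le r$.

(c) The graph $K_{s,t}$ has pathwidth at most $s$, so the proof of~(b) gives $p\le s$.
Lemma~\ref{lem:bipartite} gives $p\ge s$.

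In each case the claim follows from Corollary~\ref{cor:formula}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

In every proper minor-closed class, the lower bound from powers of paths is the infimum of the deterministic constant-round ratios for minimum dominating set.
Other features of the class, including its density, affect our algorithm only through the number of rounds.
We leave the following questions open.

\begin{enumerate}[label=\arabic*.]
\item \emph{Attaining the infimum.}
Is the ratio $2p(\Cc)+1$ itself always achievable?
This is known when $p(\Cc)=a(\Cc)\ge1$ and on every fixed surface~\cite{ASW26}.
Our argument leaves an additive~$\eps$.
\item \emph{Round complexity.}
Our round bound is exponential in $1/\eps$, whereas the density bounds of~\cite{AS26,Pic26} need only polynomially many rounds.
Is a polynomial bound possible for ratio $2p(\Cc)+1+\eps$?
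Lemma~\ref{lem:types} is proved by compactness, so an explicit dependence on $\Cc$ is also missing.
\item \emph{Short messages.}
Does Corollary~\ref{cor:formula} hold in the CONGEST model?
\item \emph{The fractional benchmark.}
What is the optimal ratio against $\gf(G)$ for a given proper minor-closed class?
It is at least the larger of $2p(\Cc)+1$ and the integrality gap of the class, and at most $2a(\Cc)+1$.
\end{enumerate}

\end{document}
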